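\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{definition}
\declaretheorem[name=Theorem]{theorem}
\newtheorem{proposition}{Proposition}[section]

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pic}{Pic}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Chern classes of Laughlin quasihole bundles\\ from Slater determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Dupont and Klevtsov for the Chern character of the bundle of Laughlin states over the space of quasihole positions, in any genus and with any number of non-localized quasiholes. For free fermions this bundle is an exterior power of the one-particle bundle. We show that this fact determines every integral in the Grothendieck--Riemann--Roch formula for the interacting system, and that the general answer follows by a substitution in an elementary symmetric polynomial. Neither the value of the Todd class of the symmetric power nor its projective bundle structure over the Jacobian is needed. The method also gives the multilayer formula, and it weakens the assumptions on the numbers of particles and quasiholes.
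\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Laughlin states and their quasiholes}

In Laughlin's description of the fractional quantum Hall effect \cite{Laughlin}, the holomorphic part of a state of $n$ particles in the plane, with $m$ quasiholes pinned at $w_1,\dots,w_m$, is a symmetric polynomial in $z_1,\dots,z_n$ multiplied by
\begin{equation}\label{eq:ansatz}
\prod_{\mu<\nu}(z_\mu-z_\nu)^b\prod_{\mu,\gamma}(z_\mu-w_\gamma)^c .
\end{equation}
The value $b=1$ describes free fermions. For $b>1$, the geometric phase produced by moving the points $w_\gamma$ reveals the fractional charge and statistics of the quasiholes \cite{ASW}.

Now replace the plane by a compact Riemann surface $C$ of genus $g$, carrying a holomorphic line bundle $L$ of degree $d$. A state is then a holomorphic section of $L^{\boxtimes n}$ over $C^n$ which is locally divisible by \eqref{eq:ansatz}, and is symmetric for even $b$ and antisymmetric for odd $b$. As $w=w_1+\dots+w_m$ moves in the symmetric power $S^mC$, the spaces of states form the \emph{quasihole bundle} $V$.

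Bundles of quantum Hall states in higher genus were first studied over the space $\pic^dC$ of Aharonov--Bohm fluxes: by Avron, Seiler and Zograf for $b=1$ \cite{ASZ}, by Klevtsov and Zvonkine for all $b$ \cite{KZ1,KZ2}, and by Abad Aldonza and Dupont for several layers \cite{AD}. Eum \cite{Eum} has recently described the completely filled states, and their bundle over the Jacobian, through explicit conformal blocks. The Chern character over $S^mC$ was found by Dupont and Klevtsov \cite{DK}. This paper gives a simpler proof of their three theorems.

In Section \ref{sec:single} we treat one layer, starting with $b=1$ and deducing the general case from it. Section \ref{sec:multi} deals with several layers.

\subsection{Main results}

Throughout, $b,n\geq1$ and $c,m\geq0$ are integers, and
$$p=d-bn-cm-b(g-1)$$
is the number of non-localized quasiholes. We write $\xi_m\in H^2(S^mC)$ for the class of the divisor of configurations containing a given point, and $\theta_m$ for the pullback of the theta class of the Jacobian. We set $\binom ak=0$ unless $0\leq k\leq a$.

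\begin{restatable}[Arbitrary filling]{theorem}{general}\label{thm:general}
Suppose that $n>g$ or that $n+p\geq g$. Then $V$ is a vector bundle and
$$\ch(V)=e^{-cn\xi_m}\sum_{j=0}^g\sum_{k=j}^g\binom{n-g+p}{k-g+p}\binom{g-j}{k-j}b^{k-j}\frac{(-c^2\theta_m)^j}{j!}.$$
\end{restatable}

\begin{restatable}[Complete filling]{theorem}{filled}\label{thm:filled}
If $p=0$ and $n\geq g$, then
$$\ch(V)=b^g\,e^{-\frac{c^2}{b}\theta_m-cn\xi_m}.$$
\end{restatable}

These are Theorems 1 and 2 of \cite{DK}. They are proved there under the standing assumption $n,m>2g-1$, which implies our hypotheses.

The proof explains the shape of the formula. The theta class is a sum $\theta_m=y_1+\dots+y_g$ of classes of square zero, one for each handle of $C$. Let $\sigma_n$ be the $n$-th elementary symmetric polynomial. For $n+p\geq g$ we will show that
\begin{equation}\label{eq:closed}
\ch(V)=e^{-cn\xi_m}\,\sigma_n\big(b-c^2y_1,\dots,b-c^2y_g,\underbrace{1,\dots,1}_{n+p-g}\big),
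\end{equation}
and Theorem \ref{thm:general} is the expansion of this expression. For $b=1$ the states are spanned by Slater determinants, and \eqref{eq:closed} is the usual formula for the Chern character of an exterior power. On the other hand, Grothendieck--Riemann--Roch will show that $b$ enters only through the combinations $b-c^2y_l$. The case $b=1$ therefore determines all the others.

In the multilayer setting there are $n_i\geq1$ particles in layer $i$ and $m_s$ quasiholes of type $s$. The exponents $b$ and $c$ become matrices of non-negative integers: a symmetric matrix $K=(K_{ij})$, and a matrix $Q=(Q_{is})$, which is called $C$ in \cite{DK}. Let $\vec K=(K_{ii})_i$, $\vec d=(d,\dots,d)^T$ and $\vec\xi_m=(\xi_{m_s})_s$.

\begin{restatable}[Several layers and quasihole types]{theorem}{multi}\label{thm:multi}
Suppose that $K-I$ is positive semidefinite, that $n_i\geq g$ for all $i$, and that $\vec d=K\vec n+Q\vec m+(g-1)\vec K$. Then the states form a vector bundle $V_{K,Q}$ over $\prod_sS^{m_s}C$, and
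$$\ch(V_{K,Q})=\det(K)^g\exp\left(-\theta_m(Q^TK^{-1}Q)-\vec n^{\,T}Q\,\vec\xi_m\right).$$
\end{restatable}

This is Theorem 3 of \cite{DK}. The class $\theta_m(B)$ is defined in Eq.\ \eqref{eq:thetaB}; in \cite{DK} it is written $|B.\Theta_m|$.

\paragraph{Relation to earlier work.}
The proof in \cite{DK}, like those in \cite{KZ2,AD}, evaluates the Riemann--Roch integral directly. It uses Mattuck's description \cite{Mattuck} of $S^nC$ as a projective bundle over $\pic^nC$, a closed formula for $\td(S^nC)$, the Poincar\'e formula, and an evaluation of the integral of $e^{p\xi_n}\td(S^nC)$ along the projective fibers, imported from \cite[Lemma 4.10]{KZ2} and \cite[Lemma 4.2.2]{AD}. An integration over $\pic^nC$ follows. We replace this whole chain by Proposition \ref{prop:key}, in which the only integral computed is over the curve $C$.

The preparatory steps are not new. The construction of $V$, the formula for $c_1$, the use of Kodaira vanishing, the expansion \eqref{eq:handles} and the Gaussian integral of Section \ref{sec:multi} appear in \cite{DK}, building on \cite{KZ2,AD}. We include short proofs, and use no lemma from those papers. Slater determinants and the Chern character of the one-particle (Picard) bundle are classical, see \cite{Mattuck,ACGH} for the latter. The comparison of coefficients in Proposition \ref{prop:key} is a form of the injectivity of the cohomological Fourier transform \cite{Beauville}; Fourier transforms of line bundles on symmetric powers are studied in \cite{Polishchuk}. The general idea of fixing unknown Riemann--Roch integrals by a computable example is familiar from Hilbert schemes of points \cite{EGL}. Our contribution is the reduction of the fractional case to the determinantal one.

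\section{The quasihole bundle for a single layer}\label{sec:single}

\subsection{Geometric setting and standard facts}

Cohomology is taken with complex coefficients. We identify $H^\bullet(S^nC)$ with the $\mathfrak S_n$-invariant part of $H^\bullet(C^n)$, and similarly for products of symmetric powers, see \cite{Macdonald}. We use two general results, in which $X$ and $Y$ are smooth complex projective varieties.

\begin{itemize}
\item \emph{Kodaira vanishing.} If $M$ is a line bundle on $X$ and $M\otimes\omega_X^{-1}$ is ample, then $H^i(X,M)=0$ for $i>0$. A line bundle is ample if its first Chern class becomes a K\"ahler class on a smooth finite branched cover of $X$. See \cite[\S1.2 and \S4.2]{Lazarsfeld}.

\item \emph{Base change and Grothendieck--Riemann--Roch.} Let $\pi:X\times Y\to Y$ be the projection, and let $\mathcal M$ be a line bundle whose restrictions $\mathcal M_y$ to the fibers have no higher cohomology. Then $\pi_\star\mathcal M$ is a vector bundle with fibers $H^0(X,\mathcal M_y)$, and
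\begin{equation}\label{eq:GRR}
\ch(\pi_\star\mathcal M)=\int_Xe^{c_1(\mathcal M)}\td(X).
\end{equation}
See \cite[III.12 and Appendix A, Thm.\ 5.3]{Hartshorne}.
\end{itemize}

On $C^n\times C^m$ consider the divisors
$$\Delta_n=\sum_{\mu<\nu}\{z_\mu=z_\nu\},\qquad \Delta_{n,m}=\sum_{\mu,\gamma}\{z_\mu=w_\gamma\}$$
and the line bundle $L^{\boxtimes n}(-b\Delta_n-c\Delta_{n,m})$. Let $\mathfrak S_n\times\mathfrak S_m$ act on it by permutations, twisted by the $b$-th power of the sign character of $\mathfrak S_n$. Near any point the bundle is generated by the product of those factors of \eqref{eq:ansatz} which vanish at that point, and this generator is fixed by the stabilizer of the point. Hence the bundle descends to a line bundle $\mathcal L$ on $S^nC\times S^mC$. The sections of $\mathcal L_w=\mathcal L|_{S^nC\times\{w\}}$ are the states with quasiholes at $w$, and by definition
$$V=\pi_\star\mathcal L,\qquad \pi:S^nC\times S^mC\to S^mC.$$

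\subsection{The class $c_1(\mathcal L)$ and vanishing of higher cohomology}

Let $\pt\in H^2(C)$ be the class of a point, and let $\alpha^l,\beta^l$, $1\leq l\leq g$, be a symplectic basis of $H^1(C)$, so that $\alpha^k\beta^l=\delta_{kl}\,\pt$ and $\alpha^k\alpha^l=\beta^k\beta^l=0$. Summing the pullbacks of $\pt,\alpha^l,\beta^l$ over the $n$ particle coordinates gives classes $\xi_n,\alpha_n^l,\beta_n^l$ on $S^nC$. The quasihole coordinates give $\xi_m,\alpha_m^l,\beta_m^l$ in the same way. Put
$$x_l=\alpha_n^l\beta_n^l,\qquad y_l=\alpha_m^l\beta_m^l,\qquad \eta_l=\alpha_n^l\beta_m^l+\alpha_m^l\beta_n^l,$$
$$\theta_n=\sum_lx_l,\qquad\theta_m=\sum_ly_l,\qquad\eta=\sum_l\eta_l.$$
These are the usual expressions for the classes $\xi_m$ and $\theta_m$ of the introduction. Classes of degree one anticommute, so $x_l^2=y_l^2=x_l\eta_l=0$ and $\eta_l^2=-2x_ly_l$. Consequently, for any numbers $a$ and $c$,
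\begin{equation}\label{eq:handles}
e^{a\theta_n+c\eta}=\prod_{l=1}^g\big(1+c\eta_l+(a-c^2y_l)\,x_l\big).
\end{equation}

\begin{proposition}\label{prop:c1}
We have $c_1(\mathcal L)=p\xi_n+b\theta_n+c\eta-cn\xi_m$. If $n+p\geq g$, then $H^i(S^nC,\mathcal L_w)=0$ for all $i>0$ and all $w$.
\end{proposition}

\begin{proof}
The K\"unneth decomposition of the diagonal of $C\times C$ is $\pt_1+\pt_2-\sum_l(\alpha_1^l\beta_2^l+\alpha_2^l\beta_1^l)$, where the subscripts indicate the factor. Summing over pairs of coordinates, and using $\sum_l\alpha^l\beta^l=g\,\pt$ on each factor, we get
\begin{equation}\label{eq:diagonals}
[\Delta_n]=(n+g-1)\xi_n-\theta_n,\qquad[\Delta_{n,m}]=m\xi_n+n\xi_m-\eta.
\end{equation}
Since $c_1(\mathcal L)=d\xi_n-b[\Delta_n]-c[\Delta_{n,m}]$, the first claim follows.

The map $C^n\to S^nC$ has ramification divisor $\Delta_n$, so $c_1(\omega_{S^nC})=(2g-2)\xi_n-[\Delta_n]$. Therefore
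$$c_1(\mathcal L_w\otimes\omega_{S^nC}^{-1})=(n+p+1-g)\,\xi_n+(b-1)\,\theta_n.$$
On $C^n$ the class $\xi_n$ is K\"ahler. By Kodaira vanishing, it suffices to represent $\theta_n$ by a semipositive form. Choose holomorphic one-forms $\phi_1,\dots,\phi_g$ with $i\int_C\phi_k\wedge\overline{\phi_l}=\delta_{kl}$. Then $(\phi_l,i\overline{\phi_l})$ is another symplectic basis, so $\sum_l\alpha^l\wedge\beta^l=i\sum_l\phi_l\wedge\overline{\phi_l}$ in $\Lambda^2H^1(C)$. If $T$ is any real linear combination of the pullbacks by the projections $C^n\to C$, it follows that
\begin{equation}\label{eq:positive}
\sum_lT\alpha^l\cdot T\beta^l=\Big[\,i\sum_lT\phi_l\wedge\overline{T\phi_l}\,\Big],
\end{equation}
and the form on the right is semipositive. When $T$ is the sum of the pullbacks, the left side is $\theta_n$.
\end{proof}

For $\psi\in H^\bullet(S^nC)$ define
$$\langle\psi\rangle=\int_{S^nC}\psi\;e^{p\xi_n+\theta_n}\td(S^nC),$$
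and extend the bracket to $S^nC\times S^mC$ by $\langle\psi\chi\rangle=\langle\psi\rangle\chi$ for $\chi\in H^\bullet(S^mC)$. When $n+p\geq g$, Proposition \ref{prop:c1} and Eq.\ \eqref{eq:GRR} show that $V$ is a vector bundle with
\begin{equation}\label{eq:bracket}
\ch(V)=e^{-cn\xi_m}\big\langle e^{(b-1)\theta_n+c\eta}\big\rangle .
\end{equation}
The numbers $\langle\psi\rangle$ depend only on $\psi$, the curve, $n$ and $p$. To find them, we may choose $b$, $c$ and $m$ freely, adjusting $d$ so as to keep $p$ fixed.

\subsection{The determinantal case}

By a \emph{monomial} we mean one of the $4^g$ formal products of distinct symbols $\alpha_n^l,\beta_n^l$, and similarly for $\alpha_m^l,\beta_m^l$. A monomial is \emph{unpaired} if for some $l$ it contains exactly one of the two symbols with index $l$. The remaining monomials are the products $x_J=\prod_{l\in J}x_l$, respectively $y_J=\prod_{l\in J}y_l$, for $J\subset\{1,\dots,g\}$. For $n+p\geq g$, set
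$$P(t_1,\dots,t_g)=\sigma_n(t_1,\dots,t_g,\underbrace{1,\dots,1}_{n+p-g}).$$

\begin{proposition}\label{prop:key}
Let $n+p\geq g$. The bracket vanishes on unpaired monomials, and
\begin{equation}\label{eq:key}
\Big\langle\prod_{l=1}^g(1+t_lx_l)\Big\rangle=P(1+t_1,\dots,1+t_g)
\end{equation}
as polynomials in $t_1,\dots,t_g$.
\end{proposition}

\begin{proof}
Take $b=c=1$, $m=2g$ and $d=p+n+m+g-1$. We compute $\ch(V)$ directly and compare the result with \eqref{eq:bracket}.

The line bundles $L(-w)$ on $C$ have degree $n+p+g-1>2g-2$, so they have no $H^1$, and the spaces $E_w=H^0(C,L(-w))$ form a vector bundle $E$ of rank $n+p$ on $S^mC$. On $C\times S^mC$, Eq.\ \eqref{eq:diagonals} for one particle shows that the family $L(-w)$ has first Chern class $(n+p+g-1)\pt+\eta-\xi_m$, and we have $\eta^2=-2\,\pt\,\theta_m$. By \eqref{eq:GRR},
\begin{align*}
\ch(E)&=e^{-\xi_m}\int_Ce^{(n+p+g-1)\pt+\eta}\,\big(1+(1-g)\pt\big)\\
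&=e^{-\xi_m}(n+p-\theta_m)=\sum_{l=1}^ge^{-\xi_m-y_l}+(n+p-g)\,e^{-\xi_m}.
\end{align*}
The characteristic classes of $E$ are polynomials in the components of $\ch(E)$. They can therefore be computed from the Chern roots $-\xi_m-y_1,\dots,-\xi_m-y_g$, together with $n+p-g$ copies of $-\xi_m$.

An antisymmetric section vanishes on $\Delta_n$ automatically. Thus $V_w$ is the antisymmetric part of $H^0(C^n,L(-w)^{\boxtimes n})=E_w^{\otimes n}$, and the Slater determinant $s_1\wedge\dots\wedge s_n\mapsto\det(s_\nu(z_\mu))$ is an isomorphism $\Lambda^nE\to V$. The Chern character of $\Lambda^nE$ is $\sigma_n$ of the exponentials of the Chern roots, namely $e^{-n\xi_m}P(1-y_1,\dots,1-y_g)$. Comparing with \eqref{eq:bracket}, we obtain
\begin{equation}\label{eq:compare}
\langle e^\eta\rangle=P(1-y_1,\dots,1-y_g).
\end{equation}

It remains to compare coefficients. The monomials in $\alpha_m^l,\beta_m^l$ are linearly independent in $H^\bullet(C^m)$. Indeed, such a monomial has degree $r\leq2g=m$, and its K\"unneth component in $H^1(C)^{\otimes r}\otimes H^0(C)^{\otimes(m-r)}$ is the antisymmetrized tensor product of its factors. Now
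$$e^\eta=\prod_{l=1}^g\big(1+\alpha_n^l\beta_m^l-\beta_n^l\alpha_m^l-x_ly_l\big)=\sum_M\pm MM',$$
where $M$ runs over the monomials in $\alpha_n^l,\beta_n^l$, and $M\mapsto M'$ is the bijection given by $\alpha_n^l\mapsto\beta_m^l$, $\beta_n^l\mapsto\alpha_m^l$. The term with $M=x_J$ is $(-1)^{|J|}x_Jy_J$. The right side of \eqref{eq:compare} contains no unpaired monomial, so $\langle M\rangle=0$ for unpaired $M$. Since $P$ has degree at most one in each variable, comparing the coefficients of $y_J$ shows that $\langle x_J\rangle$ is the coefficient of $\prod_{l\in J}t_l$ in $P(1+t_1,\dots,1+t_g)$. This is \eqref{eq:key}.
\end{proof}

\subsection{The fractional case}

We return to arbitrary $b$, $c$ and $m$.

\general*

\begin{proof}
Suppose first that $n+p\geq g$. Insert \eqref{eq:handles}, with $a=b-1$, into \eqref{eq:bracket}. A term of the product which uses some $\eta_l$ involves only unpaired monomials, so its bracket is zero. What is left is \eqref{eq:key} with $t_l=b-1-c^2y_l$. Hence
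$$\ch(V)=e^{-cn\xi_m}\,P(b-c^2y_1,\dots,b-c^2y_g),$$
which is \eqref{eq:closed}. To obtain the stated form, expand
\begin{align*}
P(t_1,\dots,t_g)&=\sum_{k=0}^g\binom{n+p-g}{n-k}\sigma_k(t_1,\dots,t_g),\\
\sigma_k(b-c^2y_1,\dots,b-c^2y_g)&=\sum_{j=0}^k\binom{g-j}{k-j}b^{k-j}(-c^2)^j\sigma_j(y_1,\dots,y_g).
\end{align*}
Here $\binom{n+p-g}{n-k}=\binom{n-g+p}{k-g+p}$, and $\sigma_j(y_1,\dots,y_g)=\theta_m^j/j!$ because $y_l^2=0$.

In the remaining case $n>g$ and $p<g-n\leq-1$. The right side of the formula is zero for negative $p$, so we must show that $V=0$. Twisting $L$ by an effective divisor of degree $-1-p$ embeds $V$ in the corresponding sheaf $V'$ with $p'=-1$. Since $n+p'\geq g$, the first case shows that $V'$ is a vector bundle of rank zero. Thus $V=0$.
\end{proof}

\filled*

\begin{proof}
For $p=0$ the polynomial $\sigma_n$ in \eqref{eq:closed} has exactly $n$ arguments, so it is their product. Each factor $b-c^2y_l$ equals $b\,e^{-c^2y_l/b}$.
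\end{proof}

\section{The case of several layers and quasihole types}\label{sec:multi}

\subsection{The multilayer bundle and its cohomology classes}

Let $X=\prod_iS^{n_i}C$ and $Y=\prod_sS^{m_s}C$. A multilayer state is a holomorphic section of $L^{\boxtimes\sum_in_i}$ which vanishes to order at least $K_{ij}$ when particles of layers $i$ and $j$ meet, and to order at least $Q_{is}$ when a particle of layer $i$ meets a quasihole of type $s$. Within layer $i$ it is symmetric or antisymmetric according to the parity of $K_{ii}$. The descent argument of Section \ref{sec:single} gives a line bundle $\mathcal L_{K,Q}$ on $X\times Y$, and $V_{K,Q}$ is its direct image on $Y$.

Each factor of $X\times Y$ carries its own classes $\xi,\alpha^l,\beta^l$. For square matrices $A$ and $B$, indexed by layers and by quasihole types respectively, put
\begin{equation}\label{eq:thetaB}
\theta_n(A)=\sum_{l,i,j}A_{ij}\,\alpha_{n_i}^l\beta_{n_j}^l,\qquad
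\theta_m(B)=\sum_{l,s,t}B_{st}\,\alpha_{m_s}^l\beta_{m_t}^l,
\end{equation}
and let $\eta(Q)=\sum_{l,i,s}Q_{is}(\alpha_{n_i}^l\beta_{m_s}^l+\alpha_{m_s}^l\beta_{n_i}^l)$.

\subsection{Computation of the Chern character}

\multi*

\begin{proof}
Apply \eqref{eq:diagonals} to each of the vanishing divisors. The coefficient of $\xi_{n_i}$ in $c_1(\mathcal L_{K,Q})$ is the $i$-th entry of $\vec d-K\vec n-Q\vec m-(g-1)\vec K=0$, and we find
\begin{align*}
c_1(\mathcal L_{K,Q})&=\theta_n(K)+\eta(Q)-\vec n^{\,T}Q\,\vec\xi_m,\\
c_1\big(\mathcal L_{K,Q}|_{X\times\{w\}}\otimes\omega_X^{-1}\big)&=\sum_i(n_i+1-g)\,\xi_{n_i}+\theta_n(K-I).
\end{align*}
The matrix $K-I$ is a sum of matrices $vv^T$ with $v$ real, so $\theta_n(K-I)$ is a sum of classes of the form \eqref{eq:positive}. The class on the second line is therefore K\"ahler on $C^{\sum_in_i}$. By Kodaira vanishing and \eqref{eq:GRR}, $V_{K,Q}$ is a vector bundle and
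\begin{equation}\label{eq:multiGRR}
\ch(V_{K,Q})=e^{-\vec n^{\,T}Q\vec\xi_m}\int_Xe^{\theta_n(K)+\eta(Q)}\td(X).
\end{equation}

For one layer with $p=0$ we have $P=t_1\cdots t_g$, so Proposition \ref{prop:key} gives $\langle x_J\rangle=1$ for every $J$, and zero on unpaired monomials. In other words, for $\psi$ in the exterior algebra on the symbols $\alpha_n^l,\beta_n^l$, the number $\langle\psi\rangle$ is the coefficient of $x_1\cdots x_g$ in $\psi e^{\theta_n}$. Replacing $\psi$ by $\psi e^{-\theta_n}$, we see that $\int_{S^nC}\psi\td(S^nC)$ is the coefficient of $x_1\cdots x_g$ in $\psi$. The Todd class is multiplicative, so the integral in \eqref{eq:multiGRR} is the coefficient of the top monomial $\prod_{i,l}\alpha_{n_i}^l\beta_{n_i}^l$ in $e^{\theta_n(K)+\eta(Q)}$.

We find this coefficient by completing the square. The matrix $K$ is positive definite, hence invertible. The substitution
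$$\alpha_{n_i}^l\mapsto\alpha_{n_i}^l-\sum_s(K^{-1}Q)_{is}\,\alpha_{m_s}^l,\qquad
\beta_{n_i}^l\mapsto\beta_{n_i}^l-\sum_s(K^{-1}Q)_{is}\,\beta_{m_s}^l$$
changes a monomial only by terms of lower degree in the particle symbols, so it preserves the top coefficient. It turns $\theta_n(K)+\eta(Q)$ into $\theta_n(K)-\theta_m(Q^TK^{-1}Q)$. Finally, the top term of $e^{\theta_n(K)}$ is
$$\prod_{l=1}^g\prod_i\Big(\alpha_{n_i}^l\sum_jK_{ij}\beta_{n_j}^l\Big)=\det(K)^g\prod_{i,l}\alpha_{n_i}^l\beta_{n_i}^l.$$
The integral in \eqref{eq:multiGRR} is thus $\det(K)^g\,e^{-\theta_m(Q^TK^{-1}Q)}$.
\end{proof}

\end{document}
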